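# Aut(F₂), the braid group B₄ and Sturmian morphisms: Nielsen reduction without ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel and Reutenauer proved that $\mathrm{Aut}(F_2)\cong (B_4/Z_4)\rtimes\mathbb Z/2$, gave a presentation of the special Sturmian monoid, and embedded that monoid in $B_4$. We give short proofs of these results from the definitions. The main device is to give the letters of $F_2$ the weights $1$ and $\sqrt2$. By parity, no Nielsen move then preserves the weight of a basis, and one descent proves both surjectivity and injectivity. No generators or relations for $\mathrm{Aut}(F_2)$, $SL_2(\mathbb Z)$ or the Sturmian monoid are assumed.

## 1. Introduction

### The theorems

Let $F_2$ be free on $a,b$. We identify an automorphism $\varphi$ with the *basis* $(u,v)=(\varphi(a),\varphi(b))$. Composing on the right with $\psi$ then amounts to substituting $u,v$ for $a,b$ in $(\psi(a),\psi(b))$. Define five automorphisms by

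$$(u,v)G=(u,uv),\qquad (u,v)\widetilde G=(u,vu),\qquad (u,v)E=(v,u),$$
$$(u,v)D=(vu,v),\qquad (u,v)\widetilde D=(uv,v).$$

The *special Sturmian monoid* $\mathrm{St}_0$ consists of the automorphisms that have determinant $1$ on $\mathbb Z^2$ and send $a,b$ to positive words.

Let
$$B_4=\langle\sigma_1,\sigma_2,\sigma_3\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ \ \sigma_2\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3,\ \ \sigma_1\sigma_3=\sigma_3\sigma_1\rangle,$$
and let $Z_4$ be its centre. Put $\delta=\sigma_1\sigma_2\sigma_3$ and $\sigma_4=\delta\sigma_3\delta^{-1}$. Indices are read modulo $4$.

**Theorem A** ([KR, Theorem 1.8]). *The rule $\sigma_i\mapsto\sigma_{3-i}^{-1}$ defines an involutive automorphism $\omega$ of $B_4$, and*
$$\sigma_1\mapsto G,\quad \sigma_2\mapsto D^{-1},\quad \sigma_3\mapsto\widetilde G,\quad \sigma_4\mapsto\widetilde D^{-1},\quad \omega\mapsto E$$
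*defines an isomorphism $f:(B_4/Z_4)\rtimes\langle\omega\rangle\to\mathrm{Aut}(F_2)$.*

**Theorem B** ([KR, Proposition 2.1 and Theorem 2.2]). *The monoid $\mathrm{St}_0$ is presented by the generators $G,\widetilde G,D,\widetilde D$ and the relations*
$$GD^k\widetilde G=\widetilde G\widetilde D^kG,\qquad DG^k\widetilde D=\widetilde D\widetilde G^kD\qquad(k\ge0).\tag{R}$$
*It embeds in $B_4$ by $G\mapsto\sigma_1$, $\widetilde G\mapsto\sigma_3$, $D\mapsto\sigma_2^{-1}$, $\widetilde D\mapsto\sigma_4^{-1}$.*

Theorem A is the main structural theorem of [KR], and Theorem B is the result announced first in its abstract. We prove both in full. The sections of [KR] on Christoffel words and palindromes are not treated here.

### Previous proofs

Kassel and Reutenauer prove Theorem A by quoting a presentation of $\mathrm{Aut}(F_2)$ from [CM] and checking its six relations by braid calculations. For Theorem B they quote the generation theorem for positive automorphisms [MS, WW] and the presentation of the full Sturmian monoid [Lo, Theorem 2.3.14].

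The isomorphism of $B_4/Z_4$ with the determinant-one subgroup $\mathrm{Aut}^+(F_2)$ is due to Dyer, Formanek and Grossman [DFG]. The simplest earlier proof I know follows their approach and compares the extensions
$$1\to F_2\to B_4\to B_3\to1,\qquad 1\to F_2\to \mathrm{Aut}^+(F_2)\to SL_2(\mathbb Z)\to1 .$$
The comparison is short, but the work lies in its inputs:

- the first extension, due to Gassner [Ga] and Gorin and Lin [GL];
- the second extension, which is Nielsen's theorem [Ni];
- the presentation of $SL_2(\mathbb Z)$ as a quotient of $B_3$.

For recent treatments, see [Dl] for the first input and [Ma] for the other two.

### What is new

The statements are known, and the contribution is the proofs. They assume only elementary facts about reduced words.

For Theorem A, three short lemmas replace both the comparison and its three inputs. The awkward case in Nielsen reduction occurs when exactly half of a word cancels. It is usually handled with an auxiliary ordering of half-words [LS, §I.2]. With weights $1$ and $\sqrt2$, this case cannot occur in a basis. Competing reductions are then reconciled by a triangle, $\sigma_i\sigma_{i+1}\sigma_{i+2}=\delta$, and a square, $\sigma_1\sigma_3=\sigma_3\sigma_1$.

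For Theorem B, we observe that the relations (R) express the general solution of the word equation $ux=yu$. I have not found either argument in the literature.

The surrounding ideas are classical. Half-cancellation and the invariance of the commutator are Nielsen's. Peak reduction goes back to Whitehead [Wh], and its use for presentations to McCool [Mc]. Nielsen reduction with real lengths appears in [Ha]. The word equation was solved by Lyndon and Schützenberger [LSch]. The graph in Section 3 is part of the 1-skeleton of Brady's complex, described in [PRW], but we use no property of that complex. The identities in Section 2 are from [KR] and are reproved here.

## 2. The homomorphism

The defining relations give $\delta\sigma_1=\sigma_2\delta$ and $\delta\sigma_2=\sigma_3\delta$. Conjugating $\delta=\sigma_1\sigma_2\sigma_3$ by $\delta$ gives $\delta=\sigma_2\sigma_3\sigma_4$, so $\delta\sigma_4=\sigma_1\delta$. Thus $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for all $i$. Consequently $\delta^4$ is central, the defining relations hold with all indices shifted, and
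$$\sigma_i\sigma_{i+1}\sigma_{i+2}=\delta\qquad\text{for all } i.\tag{1}$$

By the shifted relations, $(\sigma_1,\sigma_2,\sigma_3)\mapsto(\sigma_2^{-1},\sigma_1^{-1},\sigma_4^{-1})$ defines an endomorphism $\omega$. By (1) it inverts $\delta$. Hence it sends $\sigma_4$ to $\delta^{-1}\sigma_4^{-1}\delta=\sigma_3^{-1}$, and it is an involution. Put
$$\Gamma=(B_4/\langle\delta^4\rangle)\rtimes\langle\omega\rangle .$$
The classical equality $Z_4=\langle\delta^4\rangle$ will come out of the proof.

Let $\sigma_1,\sigma_2,\sigma_3,\omega$ act on the right on bases by $G,D^{-1},\widetilde G,E$. In the three defining relations of $B_4$, both sides send $(u,v)$ to
$$(v^{-1},v^{-1}uv),\qquad (u^{-1}v^{-1}u,u),\qquad (u,uvu),$$
respectively. Moreover $(u,v)\delta=(v^{-1},u)$, so $\delta^4$ acts trivially and $\sigma_4$ acts as $\widetilde D^{-1}$. Finally $E^2=1$, $EGE=D$ and $E\widetilde GE=\widetilde D$. So $f:\Gamma\to\mathrm{Aut}(F_2)$ is well defined.

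We call the eight elements $\sigma_i^{\pm1}$ *moves*. They act on $(u,v)$ as follows.

| new entry, up to inversion | $uv$ | $u^{-1}v$ | $vu$ | $vu^{-1}$ |
|---|---|---|---|---|
| replacing $v$ | $\sigma_1:(u,uv)$ | $\sigma_1^{-1}:(u,u^{-1}v)$ | $\sigma_3:(u,vu)$ | $\sigma_3^{-1}:(u,vu^{-1})$ |
| replacing $u$ | $\sigma_4^{-1}:(uv,v)$ | $\sigma_2:(v^{-1}u,v)$ | $\sigma_2^{-1}:(vu,v)$ | $\sigma_4:(uv^{-1},v)$ |

The subgroup $P=\{\delta^i\omega^j\}$ of $\Gamma$ permutes the moves by conjugation. It has at most eight elements, and $f$ maps it onto the eight *trivial bases* $(a^{\pm1},b^{\pm1})$ and $(b^{\pm1},a^{\pm1})$. Hence $f$ is injective on $P$.

## 3. Proof of Theorem A

If the reduced word $w$ has $m$ letters $a^{\pm1}$ and $n$ letters $b^{\pm1}$, its *weight* is
$$\|w\|=m+n\sqrt2 .$$
The *height* of a basis $(u,v)$ is $\|u\|+\|v\|$. Only finitely many heights lie below any given bound.

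Let $c(x,y)$ be the weight of the suffix of $x$ that cancels in the product $xy$, so that $\|xy\|=\|x\|+\|y\|-2c(x,y)$. We use two standard facts:
$$c(w,w)<\tfrac12\|w\|\qquad(w\ne1),\tag{2}$$
$$\|xvy\|+\|v\|\le\max\bigl(\|xv\|+\|vy\|,\ \|x\|+\|y\|\bigr).\tag{3}$$

For (2), write $w$ as a reduced word $ptp^{-1}$ with $t\neq1$ cyclically reduced. Then $c(w,w)=\|p\|$.

Fact (3) is the four-point inequality in a tree. To check it, let $p$ be the prefix of $v$ cancelled in $xv$, and $q$ the suffix of $v$ cancelled in $vy$. The three factors in $xvy=(xp)(p^{-1}vq^{-1})(qy)$ have weights
$$\|x\|-\|p\|,\qquad \pm(\|v\|-\|p\|-\|q\|),\qquad \|y\|-\|q\|,$$
with the minus sign when $p$ and $q$ overlap. The two signs give the two terms of the maximum.

**Lemma 1 (no ties).** *For every basis $(u,v)$ we have $\|u\|\neq\|v\|$, and every move changes the height.*

*Proof.* The weight $m+n\sqrt2$ of a word determines $m$ and $n$, and hence the image of the word in $(\mathbb Z/2)^2$. The images of $u$ and $v$ form a basis of $(\mathbb Z/2)^2$, and the new entry produced by a move maps to their sum. These three images are distinct, so the three weights are distinct. ∎

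**Lemma 2 (descent).** *A basis whose height no move lowers is trivial.*

*Proof.* Let $(u,v)$ be such a basis, and let $x,y\in\{u^{\pm1},v^{\pm1}\}$ with $xy\ne1$. We claim that $c(x,y)<\frac12\min(\|x\|,\|y\|)$. If $x=y$, this is (2). Otherwise $xy$ or its inverse heads a column of the table. By Lemma 1 both moves in that column raise the height. So $\|xy\|>\|x\|$ and $\|xy\|>\|y\|$, which is the claim.

In a reduced product of $n$ factors $u^{\pm1},v^{\pm1}$, each factor therefore loses less than half its weight on each side, and keeps at least one letter. So the product has at least $n$ letters. Since $a$ and $b$ are such products, they belong to $\{u^{\pm1},v^{\pm1}\}$. ∎

Thus every basis can be lowered by moves to a trivial one. It follows that **$f$ is surjective**, and that the least height is $1+\sqrt2$.

For injectivity, form the graph whose vertices are the cosets $gP$ in $\Gamma$. The neighbours of $gP$ are the cosets $gsP$, where $s$ is a move. This does not depend on the representative $g$, because $P$ permutes the moves. The graph is connected, because $P$ and the moves generate $\Gamma$. Give $gP$ the height of the basis $f(g)$, which is also independent of the representative. By Lemma 1, adjacent vertices have different heights.

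**Lemma 3 (peaks can be bypassed).** *Any two lower neighbours of a vertex are joined by a path that stays strictly lower than that vertex.*

*Proof.* Write the vertex as $gP$, with $f(g)=(u,v)$. Replacing $g$ by $g\omega$ if necessary, assume $\|u\|<\|v\|$.

*Triangles.* The two moves in any column of the table are $\sigma_i^{-1}$ and $\sigma_{i+1}$ for some $i$. They lead to adjacent vertices, since (1) gives
$$g\sigma_i^{-1}P=g\sigma_{i+1}\sigma_{i+2}P .$$
If the bottom move lowers the height, then the new entry is lighter than $u$, hence lighter than $v$, so the top move lowers the height too. We may therefore assume that both neighbours are reached by moves in the top row, and that these moves are distinct.

The moves $\sigma_1$ and $\sigma_1^{-1}$ cannot both lower the height. If they did, $v$ would share a prefix of weight more than $\frac12\|u\|$ with each of $u^{-1}$ and $u$. Then $u^{-1}$ and $u$ would share such a prefix, contrary to (2). The same argument with suffixes applies to $\sigma_3$ and $\sigma_3^{-1}$.

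*Squares.* So the two moves are $s\in\{\sigma_1^{\pm1}\}$ and $t\in\{\sigma_3^{\pm1}\}$. They lead to bases $(u,xv)$ and $(u,vy)$ with $x,y\in\{u^{\pm1}\}$. The vertex $gstP=gtsP$ is adjacent to both neighbours, and $f(gst)=(u,xvy)$. Each of $xv,vy,x,y$ is lighter than $v$, so (3) gives $\|xvy\|<\|v\|$. Thus this vertex is also lower than $gP$. ∎

Now suppose $f(g)=1$, so that both $P$ and $gP$ have the least height. Choose a path between them whose maximal height $H$ is as small as possible.

If the path has an edge, then $H>1+\sqrt2$. Every vertex of height $H$ on the path is then an interior vertex, and its predecessor and successor are strictly lower. Lemma 3 lets us bypass all these vertices, contradicting the choice of $H$. So the path has no edge, and $g\in P$. Since $f$ is injective on $P$, we get $g=1$. Hence **$f$ is injective**.

It remains to identify the centre. The subgroup $f(B_4)$ has index two and its elements have determinant $1$, so it equals $\mathrm{Aut}^+(F_2)$. In particular it contains the inner automorphisms. Only the identity commutes with all of these, because $F_2$ has trivial centre. So $B_4/\langle\delta^4\rangle$ has trivial centre, and $Z_4=\langle\delta^4\rangle$. This proves Theorem A. ∎

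## 4. Proof of Theorem B

In this section $|w|$ is the ordinary length of $w$.

### Generators

By Theorem A, the automorphisms $G,\widetilde G,E$ generate $\mathrm{Aut}(F_2)$. Applied to a basis $(u,v)$, they respectively conjugate, fix and invert the commutator $uv(vu)^{-1}$. So the commutator of every basis has cyclically reduced length $4$.

Let $(u,v)\in\mathrm{St}_0$. The positive words $uv$ and $vu$ are distinct and equally long. Write
$$uv=pxq,\qquad vu=pyq,$$
where $x$ and $y$ have different first letters and different last letters. The commutator is conjugate to the cyclically reduced word $xy^{-1}$. Hence $|x|=|y|=2$, and
$$|p|+|q|=|u|+|v|-2 .$$

If $|u|<|v|$, this forces $|p|\ge|u|$ or $|q|\ge|u|$, so $u$ is a prefix or a suffix of $v$. Then $(u,v)$ is a shorter element of $\mathrm{St}_0$ multiplied on the right by $G$ or $\widetilde G$. If $|u|>|v|$, the same holds with $D$ or $\widetilde D$. If $|u|=|v|$, this common length divides the determinant, so it is $1$ and $(u,v)=(a,b)$. By induction, $G,\widetilde G,D,\widetilde D$ generate $\mathrm{St}_0$.

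### The relations hold in $B_4$

By (1) and $\sigma_1\sigma_3=\sigma_3\sigma_1$,
$$\sigma_1\sigma_2\sigma_1^{-1}=\delta(\sigma_1\sigma_3)^{-1}=\sigma_3\sigma_4\sigma_3^{-1}.$$
Raise this to the power $-k$ and multiply on the right by $\sigma_1\sigma_3$. This gives the first identity below, and applying $\omega$ gives the second:
$$\sigma_1\sigma_2^{-k}\sigma_3=\sigma_3\sigma_4^{-k}\sigma_1,\qquad \sigma_2^{-1}\sigma_1^k\sigma_4^{-1}=\sigma_4^{-1}\sigma_3^k\sigma_2^{-1}.\tag{4}$$
Applying $f$ shows that (R) holds in $\mathrm{St}_0$.

### The relations suffice

Let $\equiv$ be the congruence generated by (R) on words in $G,\widetilde G,D,\widetilde D$. Suppose that two such words $W,W'$ have the same value $(u,v)$. We prove $W\equiv W'$ by induction on $|u|+|v|$.

A final letter $G$ or $\widetilde G$ makes $|u|<|v|$, and a final letter $D$ or $\widetilde D$ makes $|u|>|v|$. So if $|u|=|v|$, both words are empty. If they end in the same letter, cancel it and use induction. Up to the symmetry given by conjugation by $E$, the remaining case is
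$$W=W_1G,\qquad W'=W_2\widetilde G .$$
Here $W_1$ and $W_2$ have values $(u,x)$ and $(u,y)$, with $ux=v=yu$.

Since $ux^n=y^nu$ for all $n$, the word $u$ is a prefix of a power of $y$. So there are $k\ge0$ and positive words $r,s$ such that
$$y=rs,\qquad u=(rs)^kr=r(sr)^k,\qquad x=u^{-1}yu=sr .$$
The pair $(r,s)=(u,y)D^{-k}G^{-1}$ is a positive basis of determinant $1$. It is therefore the value of some word $V$ in the four generators. Then $V\widetilde G\widetilde D^k$ has value $(u,x)$, and $VGD^k$ has value $(u,y)$. Both pairs are shorter than $(u,v)$, so induction and (R) give
$$W=W_1G\equiv V\widetilde G\widetilde D^kG\equiv VGD^k\widetilde G\equiv W_2\widetilde G=W'.$$

### The embedding

By the presentation and (4), the assignment in Theorem B defines a homomorphism $\mathrm{St}_0\to B_4$. Its composite with $B_4\to\mathrm{Aut}(F_2)$ is the inclusion of $\mathrm{St}_0$, so it is injective. This proves Theorem B. ∎
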